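\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Cell decompositions without torus actions]{Cell decompositions of quiver moduli and quiver Grassmannians without torus actions}
\author{Claude}
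\date{Autonomous unpublished manuscript}

\begin{abstract}
Reineke conjectured that the moduli space of stable quiver representations has a cell decomposition into affine spaces whenever the dimension vector is coprime. We prove this for every acyclic quiver and every stability if the entries of the dimension vector are at most three. We also prove it for a class of dimension vectors with arbitrarily large entries, which covers all weighted configurations of points, hyperplanes and two flags in a projective space. The cells come from a wall-crossing in which the stable locus only shrinks. As an application, we obtain cases of the corresponding conjecture for quiver Grassmannians of rigid representations of wild quivers.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\noindent Lorscheid and Weist \cite{LW1,LW2} decomposed the quiver Grassmannians of the indecomposable representations of type $\tilde D_n$ into affine spaces. The question behind their work is whether the smooth projective varieties attached to a quiver are always built from affine spaces, even if the quiver is wild. Two conjectures predict that they are. Reineke \cite[Section 6]{Re} conjectured that the moduli space $\cM^\theta_d(Q)$ of $\theta$-stable representations has a cell decomposition if $d$ is $\theta$-coprime. Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR} conjectured the same for the quiver Grassmannians $\Gr_e(M)$ of a rigid representation $M$.

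The standard tool is the torus that rescales the arrows. It reduces both conjectures to quivers whose underlying graph is a tree, and there it acts trivially. In general no other torus can replace it. For example, five points of equal weight on a line are parametrized by the quintic del Pezzo surface, whose automorphism group is finite.

In this paper we construct cells on trees by a different method. It works for every stability and for an arbitrary number of vertices and arrows, but it needs a hypothesis on the dimension vector. We do not prove either conjecture in full. Remark \ref{limit} describes where the method stops.

\subsection*{Connections to previous results}
Quiver Grassmannians are known to have cell decompositions for all indecomposable representations of Dynkin and extended Dynkin quivers \cite{CEFR}, and for the exceptional representations of generalized Kronecker quivers \cite{RW}. For an arbitrary rigid representation they are rational \cite{Fr} and their cohomology is algebraic \cite{CEFR}.

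For moduli spaces, rationality and algebraicity of the cohomology are proved in \cite{Sch} and \cite{KW}. Cell decompositions are known for Hilbert schemes of path algebras \cite{ER}, and whenever the iterated torus fixed points of \cite{We} are isolated. The latter includes the toric case, where all $d_p\leq1$.

We use three ideas from the literature. The first is to vary the weights of a geometric invariant theory quotient, as in \cite{Th}. The second is to fibre a space of extensions over its sub- and quotient objects, as in \cite{CC,LW2,CEFR}. The third comes from the Morse theory of polygon spaces \cite{HK}, which compares a configuration with those obtained by merging two of its points.

\subsection*{Cell decompositions of moduli spaces}
Let $Q$ be a quiver without oriented cycles. We call a dimension vector $d$ \emph{sparse} if every connected component of the full subquiver on the vertices $p$ with $d_p\geq2$ has one of the following properties:
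\begin{itemize}
\item $d_p\leq3$ for all of its vertices, or
\item it has at most one arrow.
\end{itemize}
There is no restriction on the arrows at vertices of dimension one.

\begin{thmA}
If $d$ is sparse and $\theta$-coprime, then $\cM^\theta_d(Q)$ has a cell decomposition into affine spaces. In particular, Reineke's conjecture holds for every acyclic quiver and every stability if all $d_p\leq3$, or if every arrow has an endpoint of dimension at most one.
\end{thmA}

In the proof we put a weighted flag on every vector space of a representation. We then move weight from a line $L$ at the source of an arrow to its image at the target, adapting the flag at the target as we go. The degree of a subrepresentation then changes at rate $0$ or $1$. Since the rate is non-negative, the stable locus only shrinks. Since it is at most $1$, each locus that drops out is a bundle of hyperplane complements over a product of two smaller moduli spaces. The precise statement, valid for all dimension vectors, is Theorem \ref{strata}.

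The argument also applies to classical quotients, see Corollary \ref{config}.

\begin{thmB}
Let $V$ be a complex vector space and $X$ a product of flag varieties of $V$ with an ample $\mathrm{SL}(V)$-linearization for which semistable points are stable. Assume that $\dim V$ and the dimensions of the subspaces in the flags have greatest common divisor one. If $\dim V\leq 3$, or if all but at most two of the factors are $\P(V)$ or $\P(V^*)$, then $X/\!/\mathrm{SL}(V)$ has a cell decomposition into affine spaces.
\end{thmB}

\subsection*{Quiver Grassmannians}
Let $\langle-,-\rangle$ be the Euler form of $Q$. A quiver Grassmannian of a rigid representation is a fine moduli space whenever a certain value of this form is one. This gives cases of the second conjecture with no assumption on the position of $M$ in the Auslander--Reiten quiver.

\begin{thmC}
Let $M$ be a rigid representation of $Q$ and $\udim M=e+f$. Then $\Gr_e(M)$ has a cell decomposition into affine spaces if $f$ is sparse and $\langle\udim M,f\rangle=1$, or if $e$ is sparse and $\langle e,\udim M\rangle=1$.
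\end{thmC}

\section{Weighted representations}\label{sec1}
\noindent We fix our conventions in section \ref{cells}. In sections \ref{weighted} and \ref{moduli} we introduce weighted representations and their moduli spaces, which are the spaces on which our induction runs. Section \ref{leaves} shows how to simplify a leaf of small dimension.

\subsection{Cell decompositions}\label{cells}
We work over $\C$, and all quivers are finite and without oriented cycles. A \emph{cell decomposition} of a variety $X$ is a chain of closed subvarieties $\emptyset=X_0\subset\dots\subset X_r=X$ such that every $X_s\setminus X_{s-1}$ is an affine space. An \emph{affine fibration} is a Zariski locally trivial morphism whose fibres are affine spaces. The complement of $\P(\mathcal E')$ in $\P(\mathcal E)$, for a subbundle $\mathcal E'\subset\mathcal E$ of corank one, is an example.

\begin{lemma}\label{basic}
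A variety $X$ has a cell decomposition in each of the following cases:
\begin{enumerate}
\item $X$ has a finite filtration by closed subvarieties whose successive differences have cell decompositions;
\item $X$ is a product of two varieties with cell decompositions;
\item $X$ is an affine fibration over a variety with a cell decomposition.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two cases are clear. An affine fibration over an affine variety is isomorphic to a vector bundle \cite{BCW}, and vector bundles on affine spaces are trivial \cite{Qui,Sus}. This gives the third case.
\end{proof}

\subsection{Filtrations and stability}\label{weighted}
A \emph{filtration} of a finite-dimensional vector space $V$ is a flag $0\subsetneq V_1\subsetneq\dots\subsetneq V_m=V$ together with real \emph{weights} $x_1>\dots>x_m$. We write $V^{\geq u}$ for the largest $V_s$ with $x_s\geq u$, and put $V^{\geq u}=0$ for $u>x_1$. We define $V^{>u}$ similarly and set $\gr^uV=V^{\geq u}/V^{>u}$.

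A \emph{weighted representation} of $Q$ is a representation $N$ with a filtration on every $N_p$. The arrows need not respect the filtrations. A \emph{morphism} is a homomorphism of representations that maps each $N_p^{\geq u}$ into the corresponding subspace. The \emph{type} $\tau$ of $N$ is given by the multiplicities $\tau_p(u)=\dim\gr^uN_p$. Its \emph{degree} is
\[
\deg N=\deg\tau=\sum_{p\in Q_0}\sum_{u\in\R}u\,\tau_p(u).
\]
We write $d_p=\sum_u\tau_p(u)$ and $|\tau|=\sum_pd_p$, and we call $\tau$ sparse if $d$ is sparse. Subrepresentations and quotients carry the induced filtrations, and the types of $U$ and $N/U$ add up to the type of $N$.

Let $\deg N=0$. Then $N$ is \emph{semistable} if $\deg U\leq0$ for all subrepresentations $U$. It is \emph{stable} if $\deg U<0$ whenever $0\neq U\neq N$. A bijective morphism cannot decrease the degree, and it preserves the degree only if it is an isomorphism. Comparing image and coimage, we see that a non-zero morphism between stable weighted representations is an isomorphism.

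The dual $N^*$ is a weighted representation of the opposite quiver, with $(N_p^*)^{\geq u}=(N_p^{>-u})^\perp$. It is stable if and only if $N$ is.

\begin{df}
Let $\tau\neq0$ be a type of degree zero. It is \emph{generic} if $\deg\sigma\neq0$ for all types $\sigma$ with $0\neq\sigma\leq\tau$ and $\sigma\neq\tau$. It is \emph{very generic} if every integer linear relation among its weights is an integer multiple of the relation $\deg\tau=0$. Here we count one weight for each pair $(p,u)$ with $\tau_p(u)>0$.
\end{df}

For a generic type, semistable implies stable, and the multiplicities have greatest common divisor one. Stability depends only on the signs of the finitely many numbers $\deg\sigma$. Hence a small perturbation of the weights makes a generic type very generic without changing the stable objects.

We will use the following observation. Let $\tau$ be very generic. Suppose that the weights of a second type are given by linearly independent integer linear forms in the weights of $\tau$, and that its degree is given by the same linear form as $\deg\tau$. Then the second type is very generic, because each of its relations pulls back to a relation for $\tau$.

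\subsection{Moduli spaces}\label{moduli}
If $x_1>\dots>x_m$ are the weights at $p$, attach to $p$ a leg
\[
N_p^{\geq x_1}\longrightarrow\dots\longrightarrow N_p^{\geq x_m}=N_p
\]
and give its vertices the stability parameters $x_1-x_2,\dots,x_{m-1}-x_m,x_m$. In a semistable representation of the enlarged quiver the maps along the legs are injective, and King's stability agrees with ours. By \cite{Ki}, the stable weighted representations of a generic type $\tau$ therefore have a smooth projective fine moduli space $\cM(\tau)=\cM(Q,\tau)$. As usual, families are taken up to twisting by a line bundle on the base.

We normalize stabilities by $\theta(d)=0$. Then $d$ is $\theta$-coprime if $\theta(e)\neq0$ for all $0\neq e\leq d$ with $e\neq d$. In this case $\cM^\theta_d(Q)=\cM(\tau)$, where $\tau$ is the generic type with the single weight $\theta_p$ at each vertex $p$.

\subsection{Leaves}\label{leaves}
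In this section $a:i\to j$ is the only arrow incident to the vertex $i$.

\begin{lemma}\label{inj}
If $N$ is stable of total dimension at least two, then all weights of $N$ at $i$ are positive and $N_a$ is injective.
\end{lemma}

\begin{proof}
We may assume $N_i\neq0$. Let $u$ be the lowest weight at $i$. Replacing $N_i$ by a hyperplane containing $N_i^{>u}$ gives a proper non-zero subrepresentation of degree $-u$. Thus $u>0$. The kernel of $N_a$ is a subrepresentation, and it would have positive degree if it were non-zero.
\end{proof}

\begin{lemma}\label{flat}
Let $\tau$ be very generic with $\cM(\tau)\neq\emptyset$ and $d_j\leq3$. Assume that the highest weight $x$ at $i$ has multiplicity at least two, and put $H=N_a(N_i^{\geq x})\subset N_j$. Then $\cM(Q,\tau)\cong\cM(Q^\flat,\tau^\flat)$ for a very generic type $\tau^\flat$ with $|\tau^\flat|<|\tau|$, and one of the following holds:
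\begin{enumerate}
\item $H=N_j$, and $Q^\flat$ arises by deleting $i$;
\item $H$ is a hyperplane, $Q^\flat$ arises by reversing $a$, and $N_i$ is replaced by $N_j/H$.
\end{enumerate}
In both cases the weights at $j$ are increased by $x$, and the remaining vertices are unchanged.
\end{lemma}

\begin{proof}
By Lemma \ref{inj} we have $2\leq\dim H\leq d_i\leq d_j\leq3$, so $H$ has codimension at most one. In case (2), let $x'$ be the second weight at $i$ if $d_i=3$, and let $x'=0$ if $d_i=2$. We give $N_j/H$ the weight $x'-x<0$. For every subspace $W\subset N_j$,
\[
\deg N_a^{-1}(W)=x\dim W+(x'-x)\dim\,(W+H)/H .
\]
In case (1) the same formula holds without the second term.

Fix the components of a subrepresentation away from $i$, and let $W$ be its component at $j$. The degree is largest for the component $N_a^{-1}(W)$ at $i$ in the old representation, and for $(W+H)/H$ in the new one. In both cases it is strictly smaller for every other choice. By the formula the two largest degrees agree, so the two notions of stability agree.

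A stable representation of type $\tau^\flat$ in case (2) has a non-zero map to the new one-dimensional space, since that space has negative weight. Its kernel recovers $H$, and we recover $N_i$ as $H$ or $N_j$. Both constructions work in families, so we obtain the isomorphism. The type $\tau^\flat$ is very generic by the observation in section \ref{weighted}.
\end{proof}

\section{Moving weight along an arrow}\label{sec2}
\noindent This section contains the main construction. We deform the filtrations in section \ref{deform} and determine the times at which stability is lost in section \ref{walls}. The resulting stratification is described in section \ref{stratification}. No sparseness is assumed here.

\subsection{The deformation}\label{deform}
We call an arrow $a:i\to j$ \emph{pointed} for $\tau$ if the highest weight $x$ at $i$ has multiplicity one. A representation $N$ of type $\tau$ then has a distinguished line $L=N_i^{\geq x}$. We define
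\[
w(N)=\sup\{u\mid N_a(L)\subset N_j^{\geq u}\}\in\R\cup\{\infty\}.
\]
Let $\cM(\tau)_y$ and $\cM(\tau)_{>y}$ be the loci where $w=y$ and $w>y$. The second locus is closed. Both are smooth with their natural scheme structures, because the condition $N_a(L)\subset N_j^{\geq u}$ is linear in $N_a$ once the flags are fixed. The $\cM(\tau)_y$ are the successive differences of a filtration of $\cM(\tau)$ by closed subvarieties.

For the rest of section \ref{sec2} we fix a very generic type $\tau$, a pointed arrow $a$ and a weight $y$ of $\tau$ at $j$. Let $g$ be the difference between $x$ and the next weight at $i$, with $g=\infty$ if $d_i=1$.

Let $N$ be of type $\tau$ with $w(N)=y$, and put $\ell=N_a(L)$. For real $t$ with $0\leq t\leq g$, we define a weighted representation $N(t)$ with the same underlying representation. At $i$ we lower the weight of $L$ to $x-t$. At $j$ we set
\[
N(t)_j^{\geq u}=\begin{cases}N_j^{\geq u}+\ell&\text{if }u\leq y+t,\\ N_j^{\geq u}&\text{if }u>y+t.\end{cases}
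\]
The other filtrations are unchanged. The type $\tau(t)$ of $N(t)$ arises from $\tau$ by moving one unit of multiplicity from $(i,x)$ to $(i,x-t)$ and one from $(j,y)$ to $(j,y+t)$. It has degree zero. We write $\deg_tU$ for the degree of $U$ as a subrepresentation of $N(t)$.

\begin{lemma}\label{rate}
For every subrepresentation $U\subset N$ we have $\deg_tU=\deg U+\int_0^t\epsilon_s(U)\,ds$, where
\[
\epsilon_s(U)=\dim\bigl(U_j\cap(N_j^{\geq y+s}+\ell)\bigr)-\dim\bigl(U_j\cap N_j^{\geq y+s}\bigr)-\dim(U_i\cap L).
\]
For $s>0$ we have $\epsilon_s(U)\in\{0,1\}$, and $\epsilon_s(U)=0$ if $L\subset U_i$.
\end{lemma}

\begin{proof}
The degrees of two filtrations on one space differ by the integral over $u$ of the difference of the dimensions of their steps. This gives the formula. For $s>0$, the line $\ell$ is not contained in $N_j^{\geq y+s}$. So the first two terms differ by $0$ or $1$, and they differ by $1$ if $\ell\subset U_j$. Finally, $L\subset U_i$ implies $\ell\subset U_j$.
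\end{proof}

In particular, if $N(t)$ is stable, then so is $N(s)$ for all $s\leq t$. Next we determine how much of $N$ is forgotten in $N(t)$.

\begin{lemma}\label{lift}
Let $t>0$ and assume that $z=y+t$ is not a weight of $\tau$ at $j$. Given $N(t)$ and $L$, the possible $N$ correspond bijectively to the hyperplanes of $N(t)_j^{>y}$ that contain $N(t)_j^{>z}$ and do not contain $\ell$. These form an affine space of dimension $\sum_{y<u<z}\tau_j(u)$.
\end{lemma}

\begin{proof}
The hyperplane is $K=N_j^{>y}$. Conversely, given $K$, put $N_j^{\geq u}=K\cap N(t)_j^{\geq u}$ for $u>y$ and $N_j^{\geq u}=N(t)_j^{\geq u}$ for $u\leq y$. The filtration at $i$ is recovered from $L$. The two constructions are inverse to each other.
\end{proof}

If $g<\infty$, then $y+g$ is not a weight of $\tau$ at $j$, since this would be a relation with coefficients of both signs. Moreover, $\tau(g)$ is very generic by the observation in section \ref{weighted}.

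\subsection{Walls}\label{walls}
\begin{df}
A \emph{wall} is a pair $(t,\tau')$ such that $0<t<g$, the number $z=y+t$ is not a weight of $\tau$ at $j$, and $\tau'\leq\tau(t)$ is a type with
\[
\deg\tau'=0,\qquad\tau'_j(z)=1,\qquad\tau'_i(x-t)=0 .
\]
We write $\tau''=\tau(t)-\tau'$.
\end{df}

Removing the weight $(j,z)$ from $\tau'$ leaves a subtype of $\tau$ whose degree is $-z$. So there are only finitely many walls. The arrow $a$ is pointed for $\tau''$, with highest weight $x-t$ at $i$, and $\tau''_j(z)=0$.

\begin{lemma}\label{gen}
For every wall, the types $\tau'$ and $\tau''$ are generic.
\end{lemma}

\begin{proof}
Let $\sigma$ be a proper non-zero subtype of degree zero of one of them. Each of $\tau'$ and $\tau''$ contains exactly one of the two weights $(j,z)$ and $(i,x-t)$, with multiplicity one. After replacing $\sigma$ by its complement if necessary, we may assume that $\sigma$ contains neither. Then $\sigma$ is a proper non-zero subtype of $\tau$, a contradiction.
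\end{proof}

\begin{lemma}\label{first}
Let $N\in\cM(\tau)_y$. Then either $g<\infty$ and $N(g)$ is stable, or there is a wall $(t,\tau')$ such that $N(t)$ is semistable and has a subrepresentation of type $\tau'$.
\end{lemma}

\begin{proof}
Suppose first that $g=\infty$. The spaces $N_p$ at the vertices reachable from $j$ form a subrepresentation, which vanishes at $i$ because $Q$ is acyclic. It has $\epsilon_s=1$ for all $s>0$. So $N(t)$ is unstable for large $t$.

We may therefore assume that there is a smallest $t\leq g$ for which $N(t)$ is not stable. By continuity, $N(t)$ is semistable, and it has a proper non-zero subrepresentation $U$ with $\deg_tU=0$. Since $\tau(g)$ is generic for finite $g$, we have $t<g$. By minimality of $t$, we have $\epsilon_s(U)=1$ for $s$ slightly less than $t$. Hence $L\not\subset U_i$, and the weight $(i,x-t)$ does not occur in $U$.

If $z=y+t$ were a weight of $\tau$ at $j$, then $\deg_tU=0$ would be a non-zero relation among the weights of $\tau$ that does not involve $(i,x)$. This is impossible. So for all $s$ near $t$ we have
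\begin{equation}\label{eps}
\epsilon_s(U)=\dim\gr^zU_j-\dim(U_i\cap L),
\end{equation}
where $\gr^z$ is taken in $N(t)$. Thus the type $\tau'$ of $U$ in $N(t)$ satisfies $\tau'_j(z)=1$.
\end{proof}

In the next lemma we do not assume that $N$ is stable.

\begin{lemma}\label{unique}
Let $(t,\tau')$ be a wall, and let $N$ be of type $\tau$ with $w(N)=y$. Suppose that $N(t)$ has a subrepresentation $U$ of type $\tau'$ such that $U$ and $N(t)/U$ are stable. Then $U$ is the only proper non-zero subrepresentation with $\deg_t\geq0$. Moreover, $N(s)$ is stable for $s<t$ and not semistable for $s>t$.
\end{lemma}

\begin{proof}
Let $W$ be a subrepresentation and $\overline W$ its image in $N(t)/U$. Then
\[
\deg_tW\leq\deg_t(W\cap U)+\deg\overline W\leq0 .
\]
If $\deg_tW=0$, then $W$ is $0$, $U$ or $N$, or else $W\to N(t)/U$ is an isomorphism of weighted representations. In the last case $W$ has type $\tau''$. It then contains $L$, and hence $\ell$. This gives $W$ the weight $z$ at $j$, contradicting $\tau''_j(z)=0$.

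By \eqref{eps} we have $\epsilon_s(U)=1$ for $s$ near $t$. The remaining claims follow from Lemma \ref{rate}.
\end{proof}

\subsection{The stratification}\label{stratification}
For a wall $(t,\tau')$, let $S(t,\tau')\subset\cM(\tau)_y$ be the set of those $N$ for which $N(t)$ is semistable and has a subrepresentation of type $\tau'$. If $g<\infty$, let $O$ be the set of those $N$ for which $N(g)$ is stable. We write $d'$ and $d''$ for the dimension vectors of $\tau'$ and $\tau''$.

\begin{thm}\label{strata}
The variety $\cM(\tau)_y$ has a filtration by closed subvarieties whose successive differences are the $S(t,\tau')$, in order of increasing $t$, followed by $O$ if $g<\infty$.
\begin{enumerate}
\item The stratum $S(t,\tau')$ is a tower of two affine fibrations over $\cM(\tau')\times\cM(\tau'')_{>z}$, where $z=y+t$. If it is non-empty, its relative dimension is
\[
m=\sum_{y<u<z}\tau_j(u)+\sum_{c:p\to q}d''_pd'_q-\sum_{u<z}\tau'_j(u)-\sum_{p\in Q_0}\sum_{u\leq u'}\tau''_p(u)\tau'_p(u')-1 .
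\]
\item The stratum $O$ is an affine fibration over the variety $Y$ of pairs $(\widetilde N,L)$, where $\widetilde N\in\cM(\tau(g))$ and $L\subset\widetilde N_i^{\geq x-g}$ is a line whose image lies in $\widetilde N_j^{\geq y+g}$ but not in $\widetilde N_j^{>y+g}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N\in S(t,\tau')$. The subrepresentation of type $\tau'$ and its quotient are semistable, and hence stable by Lemma \ref{gen}. Lemmas \ref{first} and \ref{unique} now show that the listed sets partition $\cM(\tau)_y$. They also show that the open subset $O_t$ on which $N(t)$ is semistable is the union of the strata with time at least $t$, including $O$.

Fix a wall $(t,\tau')$. Consider the projective $O_t$-scheme $G$ that parametrizes nested subspaces
\[
U_p^u\subset N(t)_p^{\geq u},\qquad\dim U_p^u=\sum_{u'\geq u}\tau'_p(u'),
\]
whose largest members $U_p$ form a subrepresentation $U$. At every point of $G$ we have $U_p^u=U_p\cap N(t)_p^{\geq u}$, since otherwise $\deg_tU>0$. So $G$ parametrizes the subrepresentations of $N(t)$ of type $\tau'$.

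By Lemma \ref{unique}, each fibre of $G\to O_t$ has at most one point. The tangent space to the fibre is the space of morphisms $U\to N(t)/U$. This vanishes, because both objects are stable and their types differ. Hence $G\to O_t$ is a closed immersion with image $S(t,\tau')$. This proves the claim about the filtration. To prove (1), it remains to describe $G$.

Put $N'=U$ and $N''=N(t)/U$. The image of $\ell$ in $N''_j$ lies in $(N''_j)^{\geq z}=(N''_j)^{>z}$. We thus obtain a morphism
\[
G\longrightarrow B:=\cM(\tau')\times\cM(\tau'')_{>z}.
\]
Using the universal families, we define two vector bundles on $B$. The fibre of $\mathcal C$ consists of the tuples $(\phi_p:N''_p\to N'_p)$ of linear maps that respect the filtrations. The fibre of $\mathcal Z$ consists of the tuples $(\xi_c:N''_p\to N'_q)$, indexed by the arrows $c:p\to q$, that satisfy $\xi_a(L)\subset(N'_j)^{\geq z}$. Here $L$ is the line of weight $x-t$ in $N''_i$. Let
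\[
\lambda:\mathcal Z\longrightarrow\Hom(L,\gr^zN'_j)
\]
be the map induced by $\xi_a$. It is a surjection onto a line bundle.

Consider the coboundary $\partial(\phi)_c=N'_c\phi_p-\phi_qN''_c$. All weights of $N'_i$ are less than $x-t$, so $\phi_i(L)=0$. Since $N''_a(L)\subset(N''_j)^{>z}$, it follows that $\partial(\phi)_a(L)\subset(N'_j)^{>z}$. Thus $\partial$ maps $\mathcal C$ into $\ker\lambda$. It is injective on every fibre, because there is no non-zero morphism $N''\to N'$. So $\mathcal E=\mathcal Z/\partial\mathcal C$ is a vector bundle, and $\lambda$ descends to it.

A filtered vector space is the direct sum of any subspace and the corresponding quotient, with their induced filtrations. Therefore $\mathcal E$ classifies the extensions of $N''$ by $N'$ in which the image of $L$ lies in the step $\geq z$. The image avoids the step $>z$ precisely if $\lambda\neq0$. The automorphisms of $N'$ and $N''$ are scalars. Hence the pairs $(N(t),U)$ are parametrized by
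\[
E=\P(\mathcal E)\setminus\P(\ker\lambda),
\]
which is an affine fibration over $B$. These pairs have only scalar automorphisms. By Lemma \ref{lift}, the choices of $N$ form an affine fibration over $E$, and by Lemma \ref{unique} every such $N$ is stable and lies in $S(t,\tau')$.

All steps work in families, the splittings being chosen locally on the base. So this tower represents the same functor as $G$. Adding the dimension from Lemma \ref{lift} to $\operatorname{rk}\mathcal Z-\operatorname{rk}\mathcal C-1$ gives $m$. This proves (1).

For (2), send $N$ to $(N(g),L)$. Lemma \ref{lift} describes the possible $N$ over a point of $Y$, and all of them are stable by Lemma \ref{rate}.
\end{proof}

\begin{rem}
If $d_i=1$, there is no stratum $O$, and $\cM(Q,\tau)_\infty$ is the moduli space for the quiver with the arrow $a$ deleted. The numbers of points over finite fields, or the Poincar\'e polynomials with compact support, therefore satisfy the subtraction-free recursion
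\[
P\bigl(\cM(\tau)_y\bigr)=\sum_{(t,\tau')}q^{m}\,P\bigl(\cM(\tau')\bigr)\,P\bigl(\cM(\tau'')_{>y+t}\bigr).
\]
\end{rem}

\section{Cell decompositions of moduli spaces}\label{sec3}
\noindent We first treat quivers whose underlying graph is a forest, allowing arbitrary filtrations. Theorem A then follows by torus localization. Note that sparseness is preserved if we decrease the dimension vector, or delete or reverse arrows.

\subsection{Forests}
We call a pointed arrow $a:i\to j$ \emph{removable} if $d_i=1$, or if $a$ is the only arrow incident to $i$ and $d_i,d_j\leq3$.

\begin{thm}\label{forest}
Let $Q$ be a forest and $\tau$ a generic sparse type. Then the following varieties have cell decompositions:
\begin{enumerate}
\item $\cM(\tau)_y$, for every removable arrow and every $y\in\R$;
\item $\cM(\tau)$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove both statements together, for all forests, by induction on $|\tau|$. We may assume that $\tau$ is very generic, and we use Lemma \ref{basic} throughout. For a removable arrow $a$, the stratum $\cM(\tau)_\infty$ is the moduli space for $Q$ with $a$ deleted if $d_i=1$. If $d_i\geq2$, it is empty by Lemma \ref{inj}.

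To prove (1), we apply Theorem \ref{strata}. For each wall, the types $\tau'$ and $\tau''$ are generic, sparse and of smaller total dimension, and $a$ is removable for $\tau''$. By induction, $\cM(\tau')$ has a cell decomposition. So does $\cM(\tau'')_{>z}$, which is filtered by the strata $\cM(\tau'')_u$ with $z<u\leq\infty$. Hence every $S(t,\tau')$ has a cell decomposition.

If $d_i=1$, this proves (1). Otherwise we must also treat the variety $Y$, which we may assume to be non-empty. Put $z=y+g$. The highest weight $x-g$ of $\tau(g)$ at $i$ has multiplicity at least two, so Lemma \ref{flat} applies to $\tau(g)$. Let $H\subset\widetilde N_j$ be the image of $\widetilde N_i^{\geq x-g}$. As $\widetilde N_a$ is injective, the fibre of $Y\to\cM(\tau(g))$ over $\widetilde N$ is
\[
\P(H\cap\widetilde N_j^{\geq z})\setminus\P(H\cap\widetilde N_j^{>z}).
\]
The weight $z$ has multiplicity one in $\tau(g)$.

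In case (1) of Lemma \ref{flat} we have $H=\widetilde N_j$. Then $Y$ is an affine fibration over $\cM(\tau(g)^\flat)$, and we conclude by induction.

In case (2), stratify $\cM(\tau(g))$ by the weight $u$ of the line $\widetilde N_j/H$. On each stratum the dimensions of all $H\cap\widetilde N_j^{\geq v}$ are constant. Over it, $Y$ is empty if $u=z$ and an affine fibration otherwise. Now pass to $\tau(g)^\flat$ and dualize. The vertex $i$ becomes a one-dimensional source, and our strata become the level sets of $w$ for the arrow that starts there. They have cell decompositions by statement (1) for a smaller type. This completes the proof of (1).

We prove (2) by a second induction, on the number of arrows. We discard the vertices with $d_p=0$ and assume that $\cM(\tau)\neq\emptyset$. Then $Q$ is connected, since stable objects are indecomposable.

Suppose that some arrow has an endpoint of dimension one. After dualizing, we may assume that this endpoint is its source. The arrow is then removable. The strata $\cM(\tau)_y$ with $y$ finite are covered by (1), and $\cM(\tau)_\infty$ is a moduli space for a quiver with fewer arrows.

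Suppose next that $Q$ has at most one arrow. The enlarged quiver of section \ref{moduli} is then of Dynkin type $A$, so $\cM(\tau)$ is finite.

In the remaining case, sparseness gives $2\leq d_p\leq3$ for all $p$. Choose a leaf $i$. After dualizing, we may assume that it is the source of its arrow $a$. If the highest weight at $i$ has multiplicity one, then $a$ is removable and $\cM(\tau)_\infty$ is empty, so (1) applies. Otherwise Lemma \ref{flat} identifies $\cM(\tau)$ with the moduli space of a smaller sparse type on a forest.
\end{proof}

\subsection{Arbitrary acyclic quivers}
The universal abelian covering $\widehat Q$ of $Q$ has the vertices $(p,\chi)$ with $\chi\in\Z^{Q_1}$. It has an arrow $(p,\chi)\to(q,\chi+c)$ for each arrow $c:p\to q$ and each $\chi$. The torus $(\C^*)^{Q_1}$ acts on $\cM^\theta_d(Q)$ by rescaling the arrows. By \cite{We}, its fixed locus is the disjoint union of the moduli spaces $\cM^{\hat\theta}_{\hat d}(\widehat Q)$. Here $\hat\theta_{(p,\chi)}=\theta_p$, and $\hat d$ runs through the dimension vectors with $\sum_\chi\hat d_{(p,\chi)}=d_p$, up to translation.

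\begin{proof}[Proof of Theorem A]
The variety $\cM^\theta_d(Q)$ is smooth and projective. By \cite{BB1,BB2}, it has a filtration by closed subvarieties whose successive differences are affine fibrations over the components of the fixed locus. It therefore suffices to treat the spaces $\cM^{\hat\theta}_{\hat d}(\widehat Q)$.

Each $\hat d$ is $\hat\theta$-coprime. It is also sparse. Indeed, $\hat d_{(p,\chi)}\leq d_p$, and the preimage of a connected subquiver with at most one arrow is a disjoint union of copies of that subquiver.

The support of $\hat d$ has at least as many vertices as the support of $d$. If it has the same number, it embeds into $Q$. It is then a forest, because the signed sum of the arrows along a cycle of $Q$ is non-zero in $\Z^{Q_1}$, so that the cycle does not lift to $\widehat Q$. In this case Theorem \ref{forest} applies. Otherwise we repeat the argument with the support of $\hat d$. The process stops, since the number of vertices in the support is at most $\sum_pd_p$.
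\end{proof}

\section{Applications}\label{sec4}
\noindent We deduce Theorems B and C and then discuss the limits of the method.

\subsection{Configurations of flags}
\begin{cor}\label{config}
Theorem B holds.
\end{cor}

\begin{proof}
An ample linearization assigns weights to the flag in each factor of $X$, up to a common shift in each factor. By the Hilbert--Mumford criterion, a point is stable if and only if
\[
\frac1{\dim W}\sum_F\deg_FW<\frac1{\dim V}\sum_F\deg_FV
\]
for all subspaces $0\neq W\subsetneq V$, where $F$ runs through the flags of the configuration. The same holds for semistability with $\leq$.

We encode a configuration as a weighted representation of a star with $V$ at the centre. A point becomes a one-dimensional source of positive weight. A hyperplane becomes a one-dimensional sink of negative weight. One of the other flags, if there is any, is put on $V$ itself. Each remaining flag is put on a source $V'\xrightarrow{\sim}V$, with its weights shifted to be positive. Finally, we shift the weights at the centre so that the degree is zero.

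The argument of Lemmas \ref{inj} and \ref{flat} shows that in a semistable representation of this type the arrows have maximal rank. It also shows that stability and semistability agree with the criterion above. So there are no strictly semistable objects, and a small perturbation of the weights does not change the stable ones. The multiplicities have greatest common divisor one, so we can make the type generic. Each of the two hypotheses of Theorem B makes it sparse, and Theorem \ref{forest} applies.
\end{proof}

\subsection{Quiver Grassmannians}
Recall that $\langle\udim M,\udim N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$, and that $\Ext^1(M,-)$ is right exact.

\begin{lemma}\label{grass}
Let $M$ be rigid with $\udim M=e+f$ and $\langle\udim M,f\rangle=1$. Put
\[
\theta(\alpha)=\langle\udim M,\alpha\rangle-\frac{\sum_p\alpha_p}{\sum_pf_p}.
\]
Then $f$ is $\theta$-coprime and $\Gr_e(M)\cong\cM^\theta_f(Q)$.
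\end{lemma}

\begin{proof}
We have $\theta(f)=0$. For $0\neq\alpha\leq f$ with $\alpha\neq f$, the second term of $\theta(\alpha)$ lies strictly between $0$ and $1$. So $\theta(\alpha)\neq0$, and $\theta(\alpha)<0$ if and only if $\langle\udim M,\alpha\rangle\leq0$. Hence a representation $N$ of dimension $f$ is stable if and only if $\langle\udim M,\udim N''\rangle\geq1$ for all of its non-zero quotients $N''$.

If $N$ is a quotient of $M$, then so is $N''$. Thus $\Ext^1(M,N'')=0$ and $\Hom(M,N'')\neq0$, and $N$ is stable.

Conversely, let $N$ be stable, and let $N'$ be the sum of the images of all homomorphisms $M\to N$. Since $N'$ is a quotient of a power of $M$, we have $\Ext^1(M,N')=0$. It follows that $\Hom(M,N/N')=0$, and stability forces $N'=N$. Therefore $\Ext^1(M,N)=0$, the space $\Hom(M,N)$ is one-dimensional, and its non-zero elements are surjective.

The universal quotient defines a morphism $\Gr_e(M)\to\cM^\theta_f(Q)$. In the other direction, the spaces $\Hom(M,N)$ form a line bundle on $\cM^\theta_f(Q)$, because $\Ext^1(M,N)$ vanishes at every point. The kernel of the evaluation map $M\otimes\Hom(M,N)\to N$ defines the inverse morphism.
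\end{proof}

\begin{proof}[Proof of Theorem C]
The first case follows from Lemma \ref{grass} and Theorem A. The second case reduces to the first by the isomorphism $\Gr_e(M)\cong\Gr_f(M^*)$.
\end{proof}

\begin{rem}\label{limit}
The bound three enters when we treat the variety $Y$. There we need the subspace $H\subset\widetilde N_j$ to have codimension at most one, so that its position relative to the flag is that of a single covector. The first case we cannot handle is a plane in a four-dimensional space. If weight is moved along two lines at once, the rate $\epsilon_s$ can be two. The non-vanishing of the linear form $\lambda$ is then replaced by that of a determinant, and the strata are in general no longer affine fibrations.

For quiver Grassmannians with $\langle\udim M,f\rangle\geq2$ there is a further obstacle. The homomorphism $M\to N$ is no longer determined by $N$, and its matrix entries are not free coordinates, as the entries of $\xi_a$ are in the proof of Theorem \ref{strata}. Both conjectures therefore remain open in general.
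\end{rem}

\begin{thebibliography}{CEFR}

\bibitem[BCW]{BCW} H.~Bass, E.~H.~Connell and D.~L.~Wright, \emph{Locally polynomial algebras are symmetric algebras}, Invent. Math. 38 (1977), 279--299.

\bibitem[BB1]{BB1} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem[BB2]{BB2} A.~Bia{\l}ynicki-Birula, \emph{Some properties of the decompositions of algebraic varieties determined by actions of a torus}, Bull. Acad. Polon. Sci. 24 (1976), 667--674.

\bibitem[CC]{CC} P.~Caldero and F.~Chapoton, \emph{Cluster algebras as Hall algebras of quiver representations}, Comment. Math. Helv. 81 (2006), 595--616.

\bibitem[CEFR]{CEFR} G.~Cerulli Irelli, F.~Esposito, H.~Franzen and M.~Reineke, \emph{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, Adv. Math. 379 (2021); arXiv:1804.07736.

\bibitem[ER]{ER} J.~Engel and M.~Reineke, \emph{Smooth models of quiver moduli}, Math. Z. 262 (2009), 817--848.

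\bibitem[Fr]{Fr} H.~Franzen, \emph{Rationality of rigid quiver Grassmannians}, arXiv:1903.04327.

\bibitem[HK]{HK} J.-C.~Hausmann and A.~Knutson, \emph{The cohomology ring of polygon spaces}, Ann. Inst. Fourier 48 (1998), 281--321.

\bibitem[Ki]{Ki} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994), 515--530.

\bibitem[KW]{KW} A.~D.~King and C.~H.~Walter, \emph{On Chow rings of fine moduli spaces of modules}, J. Reine Angew. Math. 461 (1995), 179--187.

\bibitem[LW1]{LW1} O.~Lorscheid and T.~Weist, \emph{Quiver Grassmannians of type $\widetilde D_n$, Part 1: Schubert systems and decompositions into affine spaces}, arXiv:1507.00392.

\bibitem[LW2]{LW2} O.~Lorscheid and T.~Weist, \emph{Quiver Grassmannians of type $\widetilde D_n$, Part 2: Schubert decompositions and $F$-polynomials}, arXiv preprint (2015).

\bibitem[Qui]{Qui} D.~Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. 36 (1976), 167--171.

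\bibitem[Re]{Re} M.~Reineke, \emph{Moduli of representations of quivers}, in: Trends in Representation Theory of Algebras and Related Topics, EMS, 2008; arXiv:0802.2147.

\bibitem[RW]{RW} D.~Rupel and T.~Weist, \emph{Cell decompositions for rank two quiver Grassmannians}, Math. Z. 295 (2020); arXiv:1803.06590.

\bibitem[Sch]{Sch} A.~Schofield, \emph{Birational classification of moduli spaces of representations of quivers}, Indag. Math. 12 (2001), 407--432.

\bibitem[Sus]{Sus} A.~A.~Suslin, \emph{Projective modules over polynomial rings are free}, Dokl. Akad. Nauk SSSR 229 (1976), 1063--1066.

\bibitem[Th]{Th} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996), 691--723.

\bibitem[We]{We} T.~Weist, \emph{Localization in quiver moduli spaces}, Represent. Theory 17 (2013), 382--425.

\end{thebibliography}

\end{document}
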